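# Long-time hole dynamics in antiferromagnets: spin-wave cascades and a speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of a hole released in a square-lattice Heisenberg antiferromagnet, within the time-dependent selfconsistent Born approximation of the $t$-$J$ model. No further approximation or infrared cutoff is used. At every $J/t$, the outgoing state is described exactly by a Markov cascade of spin-wave emissions, which reaches the polaron band with probability one. We prove that the expansion is ballistic and that its final speed cannot exceed the spin-wave velocity $\sqrt2J$, however large the hopping. A linear recursion gives upper and lower bounds on the final velocity. When the band satisfies the Landau criterion, these bounds converge to each other and the complete velocity distribution follows.

A hole released in a two-dimensional antiferromagnet spreads rapidly and then slows down, as seen in quantum gas microscopy [1] and tensor-network simulations [2]. Nielsen, Pohl, and Bruun [3] accounted for this behavior by extending the selfconsistent Born approximation (SCBA) [4,5] and Reiter's polaron wave function [6] to a recursion for the time-dependent state. They extracted the final expansion velocity numerically, and derived it only for $J\gg t$. Their method has since been applied to bilayers and triangular lattices [7]. Variational and tensor-network calculations now cover nonzero temperatures on finite lattices [8], and the transfer of the hole's energy to spin waves has also been followed numerically [9]. To our knowledge, none of these works determines the infinite-time state at strong coupling. Rigorous scattering theory for related models of a particle coupled to bosons has used an infrared cutoff or a restriction to one outgoing boson [10].

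Here, we solve the recursion of Ref. [3] at long times, for gapless spin waves and arbitrary coupling. We obtain the outgoing amplitude for every number of spin waves, which also corrects the asymptotic wave function proposed there. From the amplitudes, we derive the momentum distribution of the polarons, a formula for the expansion velocity, and a speed limit. Proofs are given in the Supplemental Material.

*The system.—* We consider an infinite square lattice and write $\int_k=\int d^2k/(2\pi)^2$ and $Q=(\pi,\pi)$. Linear spin wave theory gives the dispersion and vertex [3–5]
$$\omega_k=2J\sqrt{1-\gamma_k^2},\qquad g(p,k)=4t\,(u_k\gamma_{p+k}-v_k\gamma_p).$$
Here $\gamma_k=(\cos k_x+\cos k_y)/2$, $u_k=(J/\omega_k+1/2)^{1/2}$, and $v_k={\rm sgn}(\gamma_k)(J/\omega_k-1/2)^{1/2}$. The spin-wave velocity is $c=\sqrt2J$.

In the SCBA, only the most recently emitted spin wave can be absorbed. The state at total momentum $p$ therefore consists of amplitudes $\psi_n(k_1,\dots,k_n)$ for *ordered* lists. This is the full Fock space, whose connection to noncrossing diagrams is well known [11]. With $p_n=p+\sum_{j\le n}k_j$ and $w_n=\sum_{j\le n}\omega_{k_j}$, the equations of motion of Ref. [3] are generated by
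$$(H_p\psi)_n=w_n\psi_n+g(p_{n-1},k_n)\psi_{n-1}+\int_k g(p_n,k)\,\psi_{n+1}(k_1,\dots,k_n,k).\tag{1}$$
Let $\Omega$ be the empty list. For a hole created at the origin, the state and density at time $\tau$ are
$$\Psi_p(\tau)=e^{-iH_p\tau}\Omega,\qquad n_h(d,\tau)=\Big\|\int_pe^{ip\cdot d}\,\Psi_p(\tau)\Big\|^2,$$
and $d_{\rm rms}^2=\sum_d|d|^2n_h$. Norms of the full state $\Psi$ include $\int_p$.

*Spin-wave cascade.—* Splitting off the oldest spin wave gives
$$H_p=\begin{pmatrix}0&\langle g_p|\\ |g_p\rangle&H_p'\end{pmatrix},\qquad H'_p=\int_k^{\oplus}(\omega_k+H_{p+k}),\qquad g_p(k)=g(p,k)\Omega.\tag{2}$$
Hence $(z-H_p)^{-1}\Omega=G(p,z)[\Omega+(z-H_p')^{-1}g_p]$, which is the recursion of Ref. [3], with
$$G(p,z)=\frac1{z-\Sigma(p,z)},\qquad \Sigma(p,z)=\int_kg^2(p,k)\,G(p+k,z-\omega_k).$$
At real energies, $G$ denotes the retarded boundary value. Let $\mu_p$ and $\nu_p$ be the spectral measures of $G$ and $\Sigma$, so that $\mu_p$ has unit mass and
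$$\nu_p(dE)=\int_kg^2(p,k)\,\mu_{p+k}(dE-\omega_k).\tag{3}$$

The polaron band is $\varepsilon_p=\inf{\rm spec}\,H_p$, and the residue is $Z_p=\mu_p(\{\varepsilon_p\})$. The projection of $\Omega$ onto this energy is $\sqrt{Z_p}\,\psi^{\rm pol}_p$, where $\psi_p^{\rm pol}$ is Reiter's state. Since $H_p'$ is a block of $H_p$,
$$D(p,k)\equiv\varepsilon_{p+k}+\omega_k-\varepsilon_p\ge0.\tag{4}$$
Thus $\varepsilon$ is $Q$-periodic and $|\nabla\varepsilon|\le c$. We denote by $S$ the set of momenta obeying the strict Landau criterion: for some $\delta>0$, $D(p,k)\ge\delta\omega_k$ for all $k$. The theorems below hold for all $t,J>0$.

**Theorem 1.** (a) The set $S$ is open and contains the band minima. It is the whole Brillouin zone for sufficiently large $J/t$. On $S$ we have $Z_p>0$, and $\int_pZ_p|\nabla\varepsilon_p|^2>0$.

(b) For almost every $p$,
$$\mu_p(dE)=[Z_p\delta(E-\varepsilon_p)+A(p,E)]\,dE,\qquad \nu_p(dE)=\Gamma(p,E)\,dE,$$
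with $A=|G|^2\Gamma>0$ for almost every $E>\varepsilon_p$.

We now define a Markov chain $x_n=(p_n,E_n)$. The momentum $p_0$ is uniform, and $E_0$ is drawn from $\mu_{p_0}$. A point on the band stays fixed. A point $x=(p,E)$ above the band jumps to $x_k=(p+k,E-\omega_k)$ with probability
$$\frac{g^2(p,k)\,\big[Z_{p+k}\,\delta(E-\omega_k-\varepsilon_{p+k})+A(x_k)\big]}{\Gamma(x)}\,\frac{d^2k}{(2\pi)^2}.\tag{5}$$
Precisely, this is the conditional distribution of $k$ given $E$ in Eq. (3). Let $N\le\infty$ be the number of jumps.

The associated amplitudes and outgoing states are
$$\mathcal A_n(E_n)=\prod_{j=0}^{n-1}g(p_j,k_{j+1})\,G(p_j,E_n+w_n-w_j),$$
$$\Phi_n(\tau;p,k_1,\dots,k_n)=e^{-i(w_n+\varepsilon_{p_n})\tau}\,\mathcal A_n(\varepsilon_{p_n})\sqrt{Z_{p_n}}\;\psi^{\rm pol}_{p_n}.\tag{6}$$
The first $n$ entries of the list are free spin waves, and the remaining entries form the dressing cloud.

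**Theorem 2.** (a) For every $n$,
$$\lim_{\tau\to\infty}\Big\|\Psi(\tau)-\sum_{m\le n}\Phi_m(\tau)\Big\|^2=\mathbb P(N>n).$$
(b) Almost surely, $x_n$ converges modulo $Q$ to a point $(p_\infty,\varepsilon_{p_\infty})$ on the band.

(c) Almost surely, $N$ is finite whenever $p_\infty\in S$.

This is our main result. The cascade is not a kinetic approximation: its probabilities are the exact squared outgoing amplitudes.

*Hole dynamics.—* Squaring Eq. (6) shows that polarons accompanied by $m$ free spin waves have momentum density $\rho_m(p)=Z_p\varphi_m(p,\varepsilon_p)$, where $\varphi_0=1$ and
$$\varphi_{m+1}(p,E)=\int_kg^2(p-k,k)\,|G(p-k,E+\omega_k)|^2\,\varphi_m(p-k,E+\omega_k).\tag{7}$$
The only input is the equilibrium Green's function. Define
$$\bar v_n^2=\sum_{m\le n}\int_p\rho_m|\nabla\varepsilon_p|^2,\qquad P_n=\mathbb P(N>n)=1-\sum_{m\le n}\int_p\rho_m.$$
Finally, let $P_*$ be the probability that $\varepsilon$ is not differentiable at $p_\infty$. Such momenta have zero area, so only infinite cascades can contribute to $P_*$.

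**Theorem 3.** As $\tau\to\infty$, the hole probability outside $|d|\le(c+\delta)\tau$ vanishes for every $\delta>0$. Every limit point of the distribution of $d/\tau$ is the distribution of $\nabla\varepsilon_{p_\infty}$, where defined, plus a nonnegative measure of mass $P_*$. For every $n$,
$$0<\bar v_n^2\le\liminf_{\tau\to\infty}\frac{d_{\rm rms}^2}{\tau^2}\le\limsup_{\tau\to\infty}\frac{d^2_{\rm rms}}{\tau^2}\le\bar v_n^2+2J^2P_n\le2J^2.\tag{8}$$

We discuss three consequences.

*(i) Decay of string excitations.—* By Theorem 1(b), for almost every momentum there is no pole above the polaron. String excitations are therefore resonances at every coupling. Theorem 2(b) adds that the hole cannot retain excess energy forever by emitting ever softer spin waves.

*(ii) Radiated spin waves.—* The asymptotic state in Ref. [3] has the form of Eq. (6), but with ${\rm Re}\,\mathcal A_n$ in place of $\mathcal A_n$. Its derivation omits the principal-value pole of ${\rm Re}\,G$, whose Fourier transform does not decay. Already for $n=1$, this loses the probability
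$$\int_p\int_kg^2(p,k)\,Z_{p+k}\,[{\rm Im}\,G(p,\varepsilon_{p+k}+\omega_k)]^2,$$
which is strictly positive by Theorem 1. The numerical curves of Ref. [3] use the full recursion and are unaffected.

The cascade is long at strong coupling. For $\gamma_p=0$ we have $\|g_p\|\ge2t$, so the trial state $\Omega-g_p/\|g_p\|$ gives $\varepsilon_p\le J-2t$. Equation (4) then bounds the entire band by $3J-2t$. The initial mean energy is zero, and each jump removes at most $2J$. Hence
$$\langle N\rangle\ge t/J-3/2.$$
At the experimental value $J=0.233t$ [1], the hole radiates at least $2.79$ spin waves on average, and its final speed is at most $0.33t$.

*(iii) Expansion velocity.—* Suppose that $\rho=\sum_m\rho_m$ satisfies the sum rule $\int_p\rho=1$. By Theorem 2(c), this holds whenever the strict Landau criterion holds throughout the zone. Then $P_*=0$, and
$$(v_{\rm rms}^\infty)^2=\int_p\rho(p)\,|\nabla\varepsilon_p|^2,\qquad \sum_df(d/\tau)\,n_h(d,\tau)\to\int_p\rho(p)\,f(\nabla\varepsilon_p)\tag{9}$$
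for every bounded continuous $f$. Reference [3] compared its velocity with the uniform average, $\rho=1$, and found deviations below $J\simeq0.4t$. Equation (9) supplies the correct weight. It consists of the residue $\rho_0=Z$ and the population fed in from higher energies.

*Conclusions.—* We have reduced the long-time SCBA dynamics to a cascade determined by the equilibrium Green's function. The outgoing amplitudes, relaxation to the band, ballistic transport, and the bounds (8) hold at every coupling. We have not excluded infinite cascades that end where the Landau criterion is saturated. Equation (9) therefore requires the sum rule, which can be checked through Eq. (7), and Eq. (8) bounds the error in any case. All results concern the SCBA within linear spin wave theory. The effects of crossing diagrams and spin-wave interactions are not addressed.

---

# Supplemental Material

## I. Spin waves and vertex

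In this section, we collect elementary properties of the model. Throughout, $C$ denotes positive constants that may depend on $t$ and $J$ and may change between formulas.

The dispersion is even and $Q$-periodic. From $|\nabla\gamma|^2\le(1-\gamma^2)/2$, we get $|\nabla\omega_k|\le c|\gamma_k|$. In polar coordinates near zero,
$$\omega_k=cr\,[1-\alpha(\theta)r^2+O(r^4)],\qquad \alpha=(3+2\cos^4\theta+2\sin^4\theta)/48.\tag{S1}$$
The gradient $\nabla\omega$ is a smooth function of $(r^2,\theta)$. At $r=0$, it is injective in $\theta$ and has Jacobian $-3\alpha c^2\ne0$. Hence $\nabla\omega$ is injective, with $\det\omega''\neq0$, in a small punctured disc. By analyticity, $\det\omega''\ne0$ almost everywhere (a.e.).

The vertex can be written as
$$g=4t\,u_k\,b,\qquad b=\gamma_{p+k}-\frac{\gamma_k\gamma_p}{1+\omega_k/2J}.\tag{S2}$$
It changes sign when $p$ or $k$ is shifted by $Q$, and it obeys $g^2\le C\omega_k$. For each $p$, it is analytic in $k\neq0,Q$ and not identically zero, so it is nonzero a.e.

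The off-diagonal part of Eq. (1) is a trigonometric polynomial in $p$ with bounded operator coefficients. Thus $H_p$ is selfadjoint and bounded below on a fixed domain, and $V_p=\nabla_pH_p$ has norm at most $t$ times an absolute constant. Its derivatives are also bounded. The map $\psi_n\to(-1)^n\psi_n$ takes $H_p$ to $H_{p+Q}$.

## II. Polaron band

In this section, we prove Theorem 1(a) and show that $\varepsilon_p\in{\rm supp}\,\mu_p$.

*Bottom of the spectrum.* Multiplying $\psi_n$ by $\prod_j[-{\rm sgn}\,g(p_{j-1},k_j)]$ turns all off-diagonal elements into $-|g|$. By the Dyson series, $e^{-\beta H_p}$ then preserves positivity, and $\phi=e^{-H_p/J}\Omega$ is positive a.e. Vectors with $|\psi|\le C\phi$ are dense and satisfy
$$\langle\psi,e^{-\beta H_p}\psi\rangle\le C^2\langle\phi,e^{-\beta H_p}\phi\rangle$$
for all $\beta>0$. There is thus no spectrum below ${\rm supp}\,\mu_p$.

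*The set $S$.* Band minima lie in $S$, with $\delta=1$. For large $J/t$, all momenta do, because $\varepsilon$ is $Q$-periodic with Lipschitz constant $O(t)$.

The band is an infimum of functions with uniformly bounded Hessians, so $\varepsilon_p-C|p|^2$ is concave. If $p\in S$ with constant $\delta$, every supergradient of $\varepsilon$ at $p$ has length at most $(1-\delta)c$. Supergradients of such functions are upper semicontinuous. After decreasing $\delta$, we therefore have, for $q,q'$ near $p$ and all $k$,
$$|\varepsilon_q-\varepsilon_{q'}|\le(1-\delta)c\,|q-q'|,\qquad D(q,k)\ge\delta\omega_k.\tag{S3}$$
The second inequality follows from the Lipschitz bound near $k=0,Q$, and from continuity elsewhere. In particular, $S$ is open.

*Positive residue.* We combine the infrared power counting of Ref. [5] with the standard removal of a cutoff [12]. Fix $p\in S$, and call a spin wave soft if $\omega_k<\kappa$. Delete the matrix elements of $H_p$ between distinct lists containing only soft spin waves, including the empty list. This changes $H_p$ by $O(\kappa^{3/2})$ in norm.

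The initial run of soft spin waves in each list is now conserved. For a run with energy $w$ and momentum $q-p$, the Hamiltonian is $w+H^\kappa_q$. Here $H_q^\kappa$ is the block of $H_q$ on lists that do not begin with a soft spin wave. Its lowest energy obeys $e_q\ge\varepsilon_q$, and some run has
$$w+e_q\le\varepsilon_p+C\kappa^{3/2}.$$
For small $\kappa$, Eq. (S1) gives $\varepsilon_p-\varepsilon_q\le(1-\delta)\omega_{q-p}\le(1-\delta/2)w$. It follows that both $w$ and $e_q-\varepsilon_q$ are $O(\kappa^{3/2})$. In particular, $q\to p$ modulo $Q$, and by symmetry we may take $q\to p$.

For $\omega_k\ge\kappa$, Eq. (S3) now yields $\omega_k+H_{q+k}-e_q\ge\delta\omega_k/2$. The coupling in Eq. (2) has finite rank, so $e_q$ is an isolated eigenvalue. Its eigenvector $\phi_\kappa$, normalized by $\langle\Omega,\phi_\kappa\rangle=1$, satisfies
$$\|\phi_\kappa\|^2\le1+\frac4{\delta^2}\int_k\frac{g^2(q,k)}{\omega_k^2}\le C.$$
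Since $\langle\phi_\kappa,(H_p-\varepsilon_p)\phi_\kappa\rangle\to0$, any weak limit is a ground state of $H_p$. Hence $Z_p\ge1/C$, locally uniformly on $S$.

*The band is not flat.* Suppose that $\nabla\varepsilon=0$ a.e. on $S$. The set of minima is then open and closed, so $\varepsilon$ is constant and $S$ is the whole zone. The pole condition gives, for every $p$,
$$0<-\varepsilon=\int_qg^2(p,q-p)\,L_q(\omega_{q-p}),\qquad L_q(\omega)=\int\frac{\mu_q(dE)}{E-\varepsilon+\omega}.$$
The function $L_q(\omega)$ decreases, while $\omega L_q(\omega)$ is nondecreasing. Set $I=\int_q\gamma_q^2L_q(2J)>0$.

For $\gamma_p=0$, we have $g^2\ge16t^2\gamma_q^2$, so $-\varepsilon\ge16t^2I$. For $p=0$, Eq. (S2) gives $g^2\le8t^2\gamma_q^2\,\omega_q/2J$, so $-\varepsilon\le8t^2I$. This contradiction completes the proof.

## III. Continuum of the spectral function

In this section, we prove Theorem 1(b). Let $M=dp\,\mu_p(dE)$ and $U=\{(p,E):E>\varepsilon_p\}$. Let $\sigma$ be the distribution of $(k,\omega_k)$ for uniform $k$. We write $m\ll m'$ for absolute continuity. The following smoothing argument is of a type familiar from averages over curved surfaces [13].

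**Lemma 1.** If $m=dp\,m_p(dE)$ and each $m_p$ has mass at most one, then the image of $m\otimes dk$ under $(p,E,k)\mapsto(p+k,E\pm\omega_k)$ has a density.

*Proof.* Take a smooth cutoff $\chi$ supported where $\omega$ is smooth and $\det\omega''\neq0$. Stationary phase [13] gives
$$\sup_d\Big|\int_k\chi\, e^{i(k\cdot d-\omega_k\tau)}\Big|\le\frac C{1+|\tau|}.$$
After Fourier transformation in energy, the image weighted by $\chi$ is a convolution in momentum with this multiplier. Plancherel's theorem yields
$$\int_p|\widehat m^\chi_p(\tau)|^2\le C(1+|\tau|)^{-2}.\tag{S4}$$
This is integrable in $\tau$, so $m^\chi$ has an $L^2$ density. Countably many such cutoffs cover almost all $k$. ∎

By Eq. (3), $dp\,\nu_p(dE)$ has the same null sets as $M*\sigma$. It therefore has a density $\Gamma$. The boundary values of $G$ and $\Sigma$ are finite a.e., so $G\neq0$ and $A=|G|^2\Gamma$ a.e. Consequently $M*\sigma\ll M$, and by iteration $M*\sigma^{*n}\ll M$.

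Take $(p,E)\in U$. Choose $n$ and $k$ with $2n\omega_k=E-\varepsilon_p$ and $\nabla\omega_k\neq0$. The map from $2n$ momenta to their total momentum and energy has full rank at $(k,-k,\dots,k,-k)$. Thus $\sigma^{*2n}$ dominates a positive multiple of Lebesgue measure near $(0,E-\varepsilon_p)$.

By Sec. II and the continuity of $\varepsilon$, the point $(p,\varepsilon_p)$ lies in ${\rm supp}\,M$. Lebesgue measure near $(p,E)$ is therefore absolutely continuous with respect to $M$. This proves $A>0$ a.e. on $U$.

By Lemma 1, for $M$-almost every $x$, almost all $x_k$ avoid any prescribed null set. For $x\in U$, the points $x_k$ with small $k$ also lie in $U$. Writing $x+i\eta=(p,E+i\eta)$, Fatou's lemma gives
$$\liminf_{\eta\downarrow0}|{\rm Im}\,\Sigma(x+i\eta)|\ge\pi\int_kg^2(p,k)A(x_k)>0$$
for $M$-almost every $x\in U$. At these points, $G(x+i\eta)$ stays bounded. The singular part of $\mu_p$ is carried by energies where $|{\rm Im}\,G|\to\infty$. For almost every $p$, it is thus confined to $E=\varepsilon_p$.

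## IV. Asymptotic wave function

In this section, we prove Theorem 2(a). We use the Kato–Rosenblum theorem [14]: if two selfadjoint operators $H$ and $\tilde H$ differ by a trace-class operator, then $W=\lim_{\tau\to\infty}e^{i\tilde H\tau}e^{-iH\tau}$ exists strongly on the absolutely continuous subspace of $H$. There it is an isometry intertwining $H$ and $\tilde H$.

This applies to $H_p$ and $\tilde H=0\oplus H_p'$, which differ by rank two. Take $p$ as in Theorem 1(b), and set $\zeta(\tau)=\langle\Omega,e^{-iH_p\tau}\Omega\rangle$. Equation (2) gives
$$e^{i\tilde H\tau}e^{-iH_p\tau}\Omega=\zeta(\tau)\Omega-i\int_0^\tau ds\,\zeta(s)\,e^{iH_p's}g_p.$$
Both evolutions preserve the sum of $\mathbb C\Omega$ and the cyclic subspace of $g_p$ under $H'_p$. We identify the latter with $L^2(\nu_p)$.

Split $\Omega$ into its pole part and its continuum part $\Omega_{\rm c}$. By the Riemann–Lebesgue lemma, the contribution of the pole part to $L^2(\nu_p)$ tends weakly to zero, and $W\Omega_{\rm c}$ has no component along $\Omega$. The integral term therefore converges weakly to $W\Omega_{\rm c}$.

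Its average with weight $\eta e^{-\eta\tau}d\tau$ is $G(p,H_p'+i\eta)g_p$. Since $G(p,E+i\eta)$ converges $\nu_p$-a.e., we obtain $W\Omega_{\rm c}=G(p,H_p')g_p$. Intertwining gives, for every $f\in L^2(\mu_p)$,
$$e^{-iH_p\tau}f(H_p)\Omega=e^{-i\varepsilon_p\tau}f(\varepsilon_p)\sqrt{Z_p}\,\psi_p^{\rm pol}+e^{-iH'_p\tau}f(H_p')\,G(p,H_p')\,g_p+o(1)\tag{S5}$$
in norm.

At fixed first momentum $k$, the second term has the same form as the left side, now for $H_{p+k}$. We can thus iterate Eq. (S5), using dominated convergence for the momentum integrals. After $n$ steps,
$$\Psi(\tau)=\sum_{m<n}\Phi_m(\tau)+\Xi_n(\tau)+o(1),\qquad \Xi_n=e^{-i(w_n+H_{p_n})\tau}\mathcal A_n(H_{p_n})\Omega.\tag{S6}$$
The remainder carries the measure $|\mathcal A_n(E_n)|^2\mu_{p_n}(dE_n)$, integrated over $p,k_1,\dots,k_n$. Since $A/\Gamma=|G|^2$, this is exactly the distribution of the first $n$ steps of the chain (5) on the event $N\ge n$. Hence $\|\Xi_{n+1}\|^2=\mathbb P(N>n)$, as claimed.

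The terms in Eq. (S6) are asymptotically orthogonal, also after restricting their final points to any measurable set. Indeed, at fixed $p,k_1,\dots,k_m$, the state $\Phi_m$ is a fixed vector times a phase. In every later term, $E_m$ has an absolutely continuous distribution, so that term tends weakly to zero.

## V. Relaxation to the polaron band

In this section, we prove Theorem 2(b). The energies $E_n$ decrease and are bounded below. Thus $\sum_j\omega_{k_j}<\infty$, and $x_n$ converges modulo $Q$. We must exclude a limit in $U$.

**Lemma 2.** On a compact set $\mathcal R\subset U$, all positive powers of $1/\Gamma$ are integrable. The same therefore holds for $|G|\le1/(\pi\Gamma)$ and $A\le1/(\pi^2\Gamma)$.

*Proof.* Choose a small closed disc $\mathcal K$ close to, but not containing, $k=0$, such that two jumps in $\mathcal K$ map $\mathcal R$ into a compact subset of $U$. Let $\eta$ be small and $\ell=\ln(J/\eta)$.

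We first bound $\Sigma$ from above. Consider $F_K(k)=\omega_k+\omega_{K-k}$ on $\mathcal K$. At a critical point, $\nabla\omega_{K-k}=\nabla\omega_k$ has length close to $c$. By Sec. I, $K-k$ is then near $0$ or $Q$, and injectivity gives $K-k=k$ modulo $Q$. The Hessian there is $2\omega''(k)$, which is nondegenerate. Near a conical point of $\omega_{K-k}$, the radial derivative of $F_K$ is bounded below, because $|\nabla\omega|<c$ on $\mathcal K$.

The Morse lemma and compactness now show that $\{k\in\mathcal K:|F_K-E|\le s\}$ has area at most $Cs\ln(J/s)$ for small $s$, uniformly in $K$ and $E$. A dyadic sum gives $\int_{k\in\mathcal K}|E-F_K+i\eta|^{-1}\le C\ell^2$. Therefore
$$\int_{k\in\mathcal K}|\Sigma(x_k+i\eta)|\le C\int_K\int\mu_{p+K}(dE')\int_{k\in\mathcal K}\frac1{|E-E'-F_K(k)+i\eta|}\le C\ell^2.$$
For $x\in\mathcal R$, it follows that $|G(x_k+i\eta)|\ge1/(C\ell^2)$ on at least three quarters of $\mathcal K$.

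Next, there is a constant $c_0>0$, independent of $x\in\mathcal R$ and small $\eta$, such that
$$g^2(p,k)\ge c_0,\qquad g^2(p+k,k')\ge c_0,\qquad|{\rm Im}\,G((x_k)_{k'}+i\eta)|\ge c_0$$
on three quarters of $\mathcal K^2$. For the vertices, this follows from $g\ne0$ a.e. and compactness in $p$. For $G$, note that $(k+k',\omega_k+\omega_{k'})$ has an absolutely continuous distribution, since this map has full rank for $k\neq k'$. Sets of small Lebesgue measure have uniformly small weight under all its translates. The claim follows because $|{\rm Im}\,G(\cdot+i\eta)|\to\pi A>0$ a.e. on $U$.

Take a cutoff $1_{\mathcal K}\le\chi\le1$ as in Lemma 1. Let $\Sigma^\chi$ and $\Gamma^\chi\le\Gamma$ be obtained by inserting $\chi$ in Eq. (3). The preceding bounds hold together on half of $\mathcal K^2$. Using $|{\rm Im}\,G|\ge|G|^2|{\rm Im}\,\Sigma|$, we obtain
$$|{\rm Im}\,\Sigma^\chi(x+i\eta)|/\pi\ge c_1\ell^{-4},\qquad x\in\mathcal R,$$
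with $c_1>0$.

The left side is $\Gamma^\chi$ smoothed with the Fourier multiplier $e^{-\eta|\tau|}$. Equation (S4) also holds for $\Gamma^\chi$, because $g^2$ is a trigonometric polynomial in $p$. The squared $L^2$ error of the smoothing is thus at most
$$C\int d\tau\,\frac{(1-e^{-\eta|\tau|})^2}{(1+|\tau|)^2}\le C\eta.$$
Hence $\{x\in\mathcal R:\Gamma<c_1\ell^{-4}/2\}$ has measure at most $C\ell^8e^{-\ell}$, which proves the lemma. ∎

We also need smoothing by soft spin waves. Let $\sigma_0$ be the part of $\sigma$ from small fixed discs around $0$ and $Q$. Then
$$|\hat\sigma_0(d,\tau)|\le C(1+|d|+|\tau|)^{-1/2}.\tag{S7}$$
To see this, consider the disc around zero. Equation (S1) bounds $\partial_y^2\omega$ below by a positive constant on $|k_y|\le|k_x|$, and likewise $\partial_x^2\omega$ on the remainder. Van der Corput's second-derivative estimate [13] gives $C|\tau|^{-1/2}$. For $|d|>4c|\tau|$, one integration by parts along the larger component of $d$ gives $C/|d|$, since $\omega''$ is integrable.

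By Eq. (S7), convolution with $\sigma_0$ maps $L^2$ into the Sobolev space $H^{1/2}$. In three dimensions, this space embeds in $L^3$.

Let $f(x)$ be $A(x)$ times the probability that the chain started at $x$ stays in $\mathcal R$ forever, with all jumps obeying $\omega_k\le\kappa$. Equation (5) implies
$$f(x)=1_{\mathcal R}(x)\,|G(x)|^2\int_{k:\,\omega_k\le\kappa}g^2(p,k)f(x_k).$$
Lemma 2 gives $f\in L^2$. Since $g^2\le C\kappa$ in this integral, Hölder's inequality yields
$$\|f\|_2\le C\kappa\,\big\||G|^2\big\|_{L^6(\mathcal R)}\,\|f\|_2.$$
Thus $f=0$ for small $\kappa$.

Exhaust $U$ by the interiors of countably many $Q$-periodic compact sets. A chain converging in $U$ eventually stays in one of them and makes only arbitrarily soft jumps. Each $x_n$ has a distribution $\ll M$, so this event has probability zero.

## VI. Termination of the cascade

In this section, we prove Theorem 2(c). Let $p$ be near a point of $S$, and let $\Delta=E-\varepsilon_p>0$ be small. We show that the pole term in Eq. (5) has probability bounded below.

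By Eq. (S3), only $\omega_k\le\Delta/\delta$ contributes. The regions near $0$ and $Q$ contribute equally, so we consider $k=r\hat n$, with $\hat n=(\cos\theta,\sin\theta)$ and $r\le C\Delta$. There $rg^2$ is comparable to $b^2$.

*Spectral averaging.* For $|r|\le r_0$, put $B(r)=H_{p+r\hat n}+\bar\omega(r)-E$, where $\bar\omega$ is the smooth odd extension of $\omega_{r\hat n}$. We claim that, uniformly in the parameters,
$$\int_0^{r_0/2}dr\,\langle\Omega,1(|B(r)|\le\eta)\,\Omega\rangle\le C\eta.\tag{S8}$$

Set $q=p+r\hat n$. Taylor expansion gives $\varepsilon_{q+h\hat n}\le H_q+h\,\hat n\cdot V_q+Ch^2$. Together with Eq. (S3), this implies
$$B'+B/h\ge\bar\omega'-(1-\delta)c-Ch-(\Delta+2cr_0)/h\ge\delta c/2,$$
if we choose first $h$, and then $r_0\le h$ and $\Delta$, small enough. Hence $Y=e^{r/h}B$ satisfies $Y'\ge\delta c/6$. Since $Y''-Y'/h$ is bounded, we also have $\pm Y''\le CY'$.

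We now use the differential-inequality method of Ref. [15]. For $0<s\le1$, set $R=(Y+i\eta+isY')^{-1}$ and $F=\langle\Omega,R\Omega\rangle$. Then $|F|\le C/s$, and
$$\partial_sF=i\partial_rF-s\langle\Omega,RY''R\,\Omega\rangle.$$
Both $s\|Y'^{1/2}R\Omega\|^2$ and $s\|Y'^{1/2}R^\dagger\Omega\|^2$ are at most $-{\rm Im}\,F$. The last term is thus bounded by $C|{\rm Im}\,F|$.

For a smooth cutoff $\chi$ in $(-r_0,r_0)$, let $F_\chi=\int\chi F\,dr$. Integration by parts gives $|\partial_sF_\chi|\le C/s$, so $|F_\chi|\le C\ln(2/s)$. The same holds with $\chi'$ in place of $\chi$. For $\chi\ge0$, the fixed sign of ${\rm Im}\,F$ then improves the estimate to
$$|\partial_sF_\chi|\le C\ln(2/s)+C|F_\chi|.$$
By Gronwall's inequality, $F_\chi$ stays bounded as $s\to0$, uniformly in $\eta$. Its imaginary part gives Eq. (S8).

*Stopping probability.* Put $\beta=|\gamma_p|+|\nabla\gamma_p|$. Equation (S2) gives
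$$\frac br=\frac{\gamma_p}{\sqrt2}+\hat n\cdot\nabla\gamma_p+\frac r2\,\hat n\cdot\gamma_p''\hat n+O(r\beta+r^2).\tag{S9}$$
Inserting Eqs. (S8) and (S9) in Eq. (3), we find $\Gamma\le C\Delta^2(\beta+\Delta)^2$ a.e.

On each ray, $\partial_rD$ lies between two positive constants. Thus $D=\Delta$ has a unique solution $r(\theta)$, comparable to $\Delta$. Since $Z$ is bounded below, the pole contribution to $\Gamma$ obeys
$$\Gamma_{\rm pol}\ge C^{-1}\Delta^2\int d\theta\,(b/r)^2\big|_{r=r(\theta)}.$$

If $\beta\ge C_1\Delta$ with $C_1$ large, the first two terms in Eq. (S9) dominate, and the integral is at least $\beta^2/C$. Otherwise $p$ is within $O(\Delta)$ of $(\pi,0)$ or $(0,\pi)$, so $\hat n\cdot\gamma_p''\hat n=\pm\frac12\cos2\theta+O(\Delta)$. Integrating Eq. (S9) against $\cos2\theta$ removes the first two terms and leaves a magnitude of at least $\Delta/C$. By the Cauchy–Schwarz inequality, the integral above is then at least $\Delta^2/C$.

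In both cases, $\Gamma_{\rm pol}/\Gamma\ge1/C$. The chain therefore cannot stay in this neighborhood and its $Q$-translate forever without stopping. Theorem 2(b) and a countable cover of $S$ complete the proof.

## VII. Asymptotic expansion velocity

In this section, we prove Theorem 3. The hole position is $X=i\nabla_p$. For a unit vector $\hat n$ and real $a$, define the open, $Q$-periodic set
$$\mathcal D(\hat n,a)=\bigcup_{h>0}\{(p,E):E<E_h(p)\},\qquad E_h(p)=\varepsilon_{p-h\hat n}+ah-Ch^2,$$
where $C$ bounds the second derivatives of $H_p$. It contains the whole band if $a>c$. It also contains every band point at which $\varepsilon$ is differentiable and $\hat n\cdot\nabla\varepsilon<a$.

**Lemma 3.** If $\phi$ has momentum and energy in $\mathcal D(\hat n,a)$, then $\|1(\hat n\cdot X\ge a'\tau)\,e^{-iH\tau}\phi\|\to0$ for every $a'>a$.

*Proof.* Fix $\lambda>0$, and set $T(s)=\exp[s(-iH_p\tau+\lambda\hat n\cdot V_p)]$ for $0\le s\le1$. These operators are bounded uniformly in $\tau$. We first show that
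$$\limsup_{\tau\to\infty}\|T(1)\phi\|\le e^{\lambda a}\|\phi\|.\tag{S10}$$
By dominated convergence and density, we may fix $p$ and assume that $\phi$ has compact spectral support below some $E_h(p)$. Let $\Pi=1(H_p<E_h(p))$. The inequality
$$\varepsilon_{p-h\hat n}\le H_p-h\,\hat n\cdot V_p+Ch^2$$
gives $\Pi\,\hat n\cdot V_p\,\Pi\le a\Pi$.

The operator $T(s)$ commutes with the resolvent of $H_p+i\lambda\hat n\cdot V_p/\tau$, which converges in norm to that of $H_p$. By the Stone–Weierstrass theorem, $[T(s),f(H_p)]\to0$ for every continuous $f$ of compact support, uniformly in $s$. Hence $(1-\Pi)T(s)\phi\to0$, and
$$\partial_s\|T(s)\phi\|^2\le2\lambda a\,\|T(s)\phi\|^2+o(1).$$
This proves Eq. (S10).

If $\phi'$ has finite spatial support, shifting $p$ to $p+i\lambda\hat n/\tau$ gives
$$e^{\lambda\hat n\cdot X/\tau}e^{-iH\tau}\phi'=T(1)\phi'+O(1/\tau).$$
Apply Chebyshev's inequality, let $\tau\to\infty$, and then let $\phi'\to\phi$. The upper limit of the norm in the lemma is at most $e^{-\lambda(a'-a)}\|\phi\|$. Taking $\lambda\to\infty$ finishes the proof. ∎

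Consider $O=\bigcap_i\{\mathbf v:\hat n_i\cdot\mathbf v<a_i\}$ for finitely many half-planes, and put $\mathcal D=\bigcap_i\mathcal D(\hat n_i,a_i)$. Split each term of Eq. (S6) according to whether its final point lies in $\mathcal D$.

At fixed momenta, the free spin waves contribute only phases to the real-space amplitude. Lemma 3 and dominated convergence therefore apply to the parts inside $\mathcal D$. By asymptotic orthogonality, the sum of the other parts has limiting squared norm $\mathbb P(x_n\notin\mathcal D)$.

Let $O^+$ be obtained by increasing every $a_i$ slightly. Taking $n\to\infty$ and using Theorem 2(b), we obtain
$$\liminf_{\tau\to\infty}\sum_{d/\tau\in O^+}n_h(d,\tau)\ \ge\ \mathbb P\big[(p_\infty,\varepsilon_{p_\infty})\in\mathcal D\big].\tag{S11}$$

If all $a_i>c$, the right side is one. Approximating the disc by polygons proves the speed limit. In general, the right side is at least $\mathbb P(\nabla\varepsilon_{p_\infty}\text{ exists and lies in }O)$. Applied to all rectangles, this shows that every limiting distribution of $d/\tau$ dominates that of $\nabla\varepsilon_{p_\infty}$. The difference has mass $P_*$.

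Finally, differentiating $e^{-iH_p\tau}$ twice with respect to $p$ gives $\sum_d|d|^4n_h\le C(1+\tau)^4$. Second moments of $d/\tau$ thus converge along every weakly convergent subsequence. Cascades with $N\le n$ contribute $\bar v_n^2$, and the remaining mass $P_n$ contributes between $0$ and $c^2P_n$. Theorem 1(a) gives $\bar v_n^2\ge\bar v_0^2>0$, and Eq. (4) gives $\bar v_n^2\le c^2(1-P_n)$. This proves Eq. (8).
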